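\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\I}{\mathds{1}}
\newcommand{\Exp}{\mathop{\mathrm{Exp}}\nolimits}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbf{Q}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Survival at criticality for the contact process\\ with synchronized dynamic edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on $\ZZ^d$, $d\ge2$, when all edges open and close
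together at random times. We prove that the critical infection rate is finite if
and only if $\EE[X\ln X]<\infty$, where $X$ is the spacing between the infections
that outlast a closed period. When this moment is large, it gives the critical
rate up to constant factors. As a consequence, the theorem of Bezuidenhout and
Grimmett can fail in an environment that mixes exponentially fast in time: we
exhibit processes whose survival probability jumps from zero to nearly one at an
explicit critical point.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two basic facts about the contact process of Harris~\cite{Har} on $\ZZ^d$ are that
it survives when the infection rate is large, and that it dies out at the critical
rate, as proved by Bezuidenhout and Grimmett~\cite{BG}. Hil\'ario, Ungaretti,
Valesin and Vares~\cite{HUVV} studied survival and extinction for Generalized
Contact Processes, in which other point processes take the place of the Poisson
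marks of the graphical representation. They pointed to environments with
space-time correlations as a direction to be explored.

One of their examples is the Contact Process on Dynamic Edges (CPDE) of Linker and
Remenik~\cite{LR}, where each edge independently opens at rate $vp$ and closes at
rate $v(1-p)$. For the CPDE the first fact fails in an \emph{immunity region} of
parameters $(v,p)$, whose boundary is not known explicitly; see~\cite{LR,HUVV,DM}.
The second fact remains true, by a theorem of Seiler and Sturm~\cite{SS}.

In this paper all the edges follow one common clock, as in a sequence of
lockdowns. For this model we find the exact condition for immunity, and we use it
to show that the critical process can survive.

\medskip
\noindent
\textbf{Contact Process on Synchronized Edges.}
Fix $a,\lambda,\delta>0$, an integer $m\ge1$ and a probability measure $\mu$ on
$(0,\infty)$. The \emph{environment} divides $[0,\infty)$ into alternating open
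and closed periods, the first of which is open. Their lengths are independent,
with law $\Exp(a)$ for open periods and $\mu$ for closed ones. Independently, each
edge $e$ carries a Poisson process $\cI_e$ of rate $\lambda$, and each site $x$ a
Poisson process $\cR_x$ of rate $\delta$. An \emph{infection path} is a c\`adl\`ag
function from a time interval to $\ZZ^d$ such that:
\begin{itemize}
\item each jump crosses an edge $e$, at a point of $\cI_e$ that lies in an open
    period;
\item each interval during which it stays at a site $x$ contains fewer than $m$
    points of $\cR_x$.
\end{itemize}
We write $(x,s)\rightsquigarrow(y,t)$ when some infection path joins these two
points, and set
\begin{equation*}
\xi_t:=\{y;\;(0,0)\rightsquigarrow(y,t)\},\qquad
\theta:=\PP(\xi_t\neq\emptyset\ \text{for all }t),\qquad
\lambda_c:=\inf\{\lambda;\;\theta>0\}.
\end{equation*}
Here $\PP$ includes the average over the environment. For $m=1$ the points of
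$\cR_x$ are the usual cure marks, and we have a Generalized Contact Process in the
sense of~\cite{HUVV}. For larger $m$, an infection runs through $m$ stages, each
of rate $\delta$, and a new transmission returns it to the first stage.

A fresh infection outlasts a closed period of length $s$ with probability
$u(s):=e^{-\delta s}\sum_{i<m}(\delta s)^i/i!$. For $L$ with law $\mu$, define
\begin{equation}
\label{eq:def_h}
X:=u(L)^{-1/d}\qquad\text{and}\qquad h:=\EE[X\ln X]\in(0,\infty].
\end{equation}
Thus $X$ is the typical distance between the infections that remain when a closed
period acts on a fully infected region. Our first result is the following.

\begin{teo}
\label{teo:criterion}
Consider the Contact Process on Synchronized Edges on $\ZZ^d$.
\begin{enumerate}[(i)]
\item For $d\ge1$ there is $c=c(d)>0$ such that $\theta=0$ whenever
    $\lambda<c\,ah$.
\item For $d\ge2$ and $\eta>0$ there is $C=C(d,\eta)$ such that $\theta\ge1-\eta$
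    whenever $\lambda\ge C(\delta+a+ah)$.
\end{enumerate}
In particular, for $d\ge2$ we have $\lambda_c<\infty$ if and only if
$\EE[X\ln X]<\infty$.
\end{teo}

Since the infection spreads at most linearly, it is easy to see that
$\EE X<\infty$ is necessary for survival. The logarithm comes from cooperation
between closed periods. Two of them, with spacings $X_1$ and $X_2$ and separated
by a short open time $t$, act like a single one with spacing of order
$X_1X_2/(1+\lambda t)$.

As an example take the rates of the CPDE, that is, $m=\delta=1$, $a=v(1-p)$ and
$\mu=\Exp(vp)$. Then $h=dvp/(dvp-1)^2$ if $dvp>1$, and $h=\infty$ otherwise. So
for $d\ge2$ the immunity region is exactly $\{vp\le1/d\}$, and for fixed $p\in(0,1)$
the critical rate is of order $(dvp-1)^{-2}$ as $v\downarrow1/(dp)$.

\medskip
\noindent
\textbf{Survival at criticality.}
The set of parameters for which $h<\infty$ may contain its own boundary. This
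makes the phase transition discontinuous. In case~(i) below the process is
Markovian, with finitely many states per site, and the environment is a two-state
Markov chain. In case~(ii) and in Theorem~\ref{teo:lambda}, $S$ denotes a positive
random variable such that
\begin{equation}
\label{eq:S}
\EE[Se^{S}]<\infty\qquad\text{and}\qquad
\EE[e^{\beta S}]=\infty\quad\text{for all }\beta>1.
\tag{S}
\end{equation}

\begin{teo}
\label{teo:delta}
Let $d\ge2$ and $a,\eta>0$. Assume one of the following:
\begin{enumerate}[(i)]
\item $m\ge2d+2$, $\mu=\Exp(b)$ for some $b>0$, and $\delta_*:=db$;
\item $m=1$, $\mu$ is the law of $S$, and $\delta_*:=d$.
\end{enumerate}
Then, for all sufficiently large $\lambda$,
\begin{equation*}
\theta\ge1-\eta\quad\text{for }\delta\le\delta_*,
\qquad\qquad
\theta=0\quad\text{for }\delta>\delta_*.
\end{equation*}
\end{teo}

The jump can also occur in the infection rate, for the ordinary contact process on
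dynamic edges. To see this we let the edges of the perfect matching
$\{\{x,x+\vec e_1\};\;x_1\text{ even}\}$ stay open at all times, while the other
edges follow the environment as before.

\begin{teo}
\label{teo:lambda}
Let $d\ge2$, $\eta>0$ and $m=\delta=a=1$, and keep the matching open. For every
sufficiently large $\lambda_*$ there is a constant $\kappa>0$ such that, when $\mu$
is the law of $\kappa S$,
\begin{equation*}
\theta=0\quad\text{for }\lambda<\lambda_*,
\qquad\qquad
\theta\ge1-\eta\quad\text{for }\lambda\ge\lambda_*.
\end{equation*}
\end{teo}

For an example of~\eqref{eq:S}, choose an integer $J\ge1$ with $\PP(J=j)$
proportional to $j^{-4}$ and, given $J$, let $S$ have law $\Exp(1+1/J)$. The
environment is then driven by a Markov chain whose holding rates are bounded above
and below, and which mixes exponentially fast. We know of no earlier example of a
nearest-neighbor contact process on $\ZZ^d$ that survives at its critical point in
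an environment with exponential mixing in time.

\begin{remark}
Two questions are not settled here. Our proof of survival needs $d\ge2$. Also, in
the case $m=1$ with exponential $\mu$, we locate $\lambda_c$ up to constants but do
not decide whether the process survives at $\lambda_c$.
\end{remark}

\noindent
\textbf{Related works.}
Extinction at criticality holds for attractive finite-range spin
systems~\cite{BGray}, and in dynamic environments that are independent from site to
site or from edge to edge~\cite{SW,SS}. The jump found here is closer in spirit to
that of $1/|x-y|^2$ percolation~\cite{AN}, although our interaction has range one.

Environments that are constant in space appear in the work of Kesten, Sidoravicius
and Vares~\cite{KSV}. They proved that two-dimensional oriented percolation
withstands sufficiently rare bad layers. Related multiscale arguments for randomly
stretched lattices are in~\cite{Hof05,HSST}, and for renewal cures in~\cite{FMUV}.
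As far as we know, no exact integrability condition was available for survival
under such layers. In physics, Vojta and Hoyos~\cite{VH} and Barghathi, Vojta and
Hoyos~\cite{BVH} studied time-dependent random rates by a non-rigorous
renormalization that merges spells of decay, and predicted a continuous transition
in their setting. Our merging rule is of a similar kind. The functional that we use
to control it is modeled on the criterion of Collet, Eckmann, Glaser and
Martin~\cite{CEGM} for the Derrida--Retaux recursion~\cite{DR}.

We prove survival by the second moment method for oriented paths~\cite{CD}, with
unpredictable walks as in Benjamini, Pemantle and Peres~\cite{BPP}. Such walks were
applied to dependent environments in~\cite{JMP}. The idea of adding independent
random velocities at all scales is due to H\"aggstr\"om and Mossel~\cite{HM}. No
nearest-neighbor walk is linearly unpredictable at all times and
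scales~\cite{Hof98}, and a walk chosen in advance loses logarithmic factors that we
cannot afford. The new step is to let the environment decide when the walk spends
its speed on each scale.

\medskip
\noindent
\textbf{Summary of the paper.}
Section~\ref{sec:renormalization} constructs the walks.
Section~\ref{sec:synchronized} contains the proof of Theorem~\ref{teo:criterion},
and Section~\ref{sec:criticality} those of Theorems~\ref{teo:delta}
and~\ref{teo:lambda}. Unless stated otherwise, constants depend only on $d$.

\section{Renormalization Scheme for Intersections of Walks}
\label{sec:renormalization}

Throughout this section $d\ge2$. A \emph{walk} is a sequence
$\gamma_0=0,\gamma_1,\gamma_2,\ldots$ in $\ZZ^d$ whose consecutive terms are
neighbors. Given a law $\bQ$ on walks, $\bQ^{\otimes2}$ denotes probability or
expectation for two independent samples $\gamma,\gamma'$. Our aim is the following
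result, which does not involve the contact process.

\begin{prop}
\label{prop:walks}
For every $\eta\in(0,1)$ there is $\eta'=\eta'(d,\eta)>0$ with the following
property. Let $w_1,w_2,\ldots$ be i.i.d.\ with $w_1\ge1$ and
$\EE[w_1^{1/d}\ln w_1]\le\eta'$. Then, with probability at least $1-\eta$, there is
a law $\bQ$ on walks such that
\begin{equation}
\label{eq:energy}
\bQ^{\otimes2}\Big[\prod_{n\ge1}w_n^{\I\{\gamma_n=\gamma'_n\}}\Big]\le1+\eta.
\end{equation}
\end{prop}

\subsection{Walks driven by clocks}
\label{sub:clocks}

Let $E_{-1}:=[0,\infty)$ and let $E_0,E_1,\ldots$ be pairwise disjoint Borel subsets
of $[0,\infty)$. We think of $E_k$ as the time reserved for randomizing the walk at
scale $2^k$. The function $\phi(z):=\min\{z^{3/4},z^{5/4}\}$ is increasing and
satisfies
\begin{equation}
\label{eq:doubling}
\phi(z/n)\ge n^{-5/4}\phi(z)\qquad\text{for }n\ge1.
\end{equation}
With $|\cdot|$ denoting Lebesgue measure, define for $k\ge-1$ and $s\le t$
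\begin{equation*}
A_k(s,t):=\max_{j\ge k}\;2^j\phi\big(2^{-j}\,|E_j\cap[s,t]|\big).
\end{equation*}
The maximum exists because the terms tend to zero. Notice that $A_k(s,t)$ grows with
the interval $[s,t]$, and that $A_k\ge A_{k+1}$.

\begin{lema}
\label{lema:clocks}
There is a constant $C_1$ such that, for any choice of the sets $E_k$, some law $\bQ$
on walks satisfies, for all integers $0=n_0<n_1<\cdots<n_r$,
\begin{equation*}
\bQ^{\otimes2}\big(\gamma_{n_i}=\gamma'_{n_i}\ \text{for }1\le i\le r\big)
    \le\prod_{i=1}^{r}C_1\,A_{-1}(n_{i-1},n_i)^{-d}.
\end{equation*}
\end{lema}

\begin{proof}
Let $c_k(t):=|E_k\cap[0,t]|$. Take independent vectors $\sigma_{k,j,l}$, uniform on
$[-1,1]^d$, for $k\ge-1$, $j\in\ZZ$ and $l\ge0$. Define
\begin{equation*}
\Gamma(t):=\frac1{24d}\int_0^t\sum_{k\ge-1}\I_{E_k}(s)
    \sum_{j\in\ZZ}2^{-|j-k|/4}\,\sigma_{k,j,\lfloor2^{-j}c_k(s)\rfloor}\;\mathrm ds.
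\end{equation*}
Each time belongs to at most two of the sets $E_k$, and $\sum_j2^{-|j|/4}\le12$. So
each coordinate of $\Gamma$ moves at speed at most $1/d$.

At step $n$, let the walk change its coordinate number $n \bmod d$ by one unit, in
the direction of the same coordinate of $\Gamma(n)$, and upwards in case of a tie. By
induction, the error in a coordinate is at most $1$ just after that coordinate is
updated, and at most $2$ at all steps. Hence $\gamma_n=\gamma'_n$ implies
$\|\Gamma(n)-\Gamma'(n)\|_\infty\le4$.

Let $s<t$ be integers, let $k$ attain the maximum in $A_{-1}(s,t)$, and choose $j$ with
\begin{equation*}
\tfrac14\big(c_k(t)-c_k(s)\big)<2^j\le\tfrac12\big(c_k(t)-c_k(s)\big).
\end{equation*}
Some interval $[l2^j,(l+1)2^j]$ is contained in $[c_k(s),c_k(t)]$. The vector
$\sigma_{k,j,l}$ has no influence on $\Gamma$ up to time $s$. By~\eqref{eq:doubling},
it enters $\Gamma(t)$ with coefficient
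\begin{equation*}
\frac{2^{j-|j-k|/4}}{24d}=\frac{2^k\phi(2^{j-k})}{24d}
    \ge\frac{4^{-5/4}}{24d}\,A_{-1}(s,t).
\end{equation*}
Given all the other vectors, including those of $\Gamma'$, the event
$\|\Gamma(t)-\Gamma'(t)\|_\infty\le4$ therefore has probability at most
$C_1A_{-1}(s,t)^{-d}$. Apply this to $(s,t)=(n_{r-1},n_r)$, then to
$(n_{r-2},n_{r-1})$, and so on.
\end{proof}

\subsection{Blocks}
\label{sub:blocks}

We now choose the sets $E_k$ as a function of $(w_n)$. Let $M\ge3$ be a constant to be
fixed later, and put
\begin{equation}
\label{eq:sizes}
M_k:=M+k/8,\qquad x_n:=2\big(2C_1(w_n-1)\big)^{1/d}.
\end{equation}
For each $k\ge-1$ we define a family of disjoint compact intervals with integer
endpoints, called \emph{$k$-blocks}. Each block $Q$ has a \emph{size} $x(Q)$. A
$k$-block is \emph{heavy} if $x(Q)>1/M_{k+1}$, and \emph{light} otherwise. We also keep
track of a set of \emph{free} times. The $(-1)$-blocks are the singletons $\{n\}$,
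$n\ge1$, with sizes $x_n$. Initially all times are free.

\medskip
\noindent
\textbf{Step $k$, for $k\ge0$.}
Let $Q_1<Q_2<\cdots$ be the heavy $(k-1)$-blocks and let $Q_0:=\{0\}$. Let $G_i$ be the
measure of the set of free times between $Q_{i-1}$ and $Q_i$.
\begin{itemize}
\item If $G_1\le2^k$, the construction \emph{fails} and stops.
\item For each $i$ with $G_i>2^k$, put the first $2^k$ units of free time after
    $Q_{i-1}$ into $E_k$.
\item The gaps with $G_i>2^k$ cut $Q_1,Q_2,\ldots$ into runs. The convex hull of a run
    $Q_i,\ldots,Q_j$ is a $k$-block, of size
    \begin{equation}
    \label{eq:merge}
    \frac12\Big(\prod_{l=i}^{j}\big(1+x(Q_l)\big)-1\Big).
    \end{equation}
\item Times that lie in $E_k$ or in a $k$-block cease to be free.
\end{itemize}
If there is no heavy $(k-1)$-block, we set $E_k=\emptyset$, there are no $k$-blocks, and
the step does not fail.

When no step fails, the sets $E_0,E_1,\ldots$ are disjoint, and for every $k\ge-1$:
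\begin{enumerate}[(B1)]
\item for $j\ge k$, the set $E_j$ meets each $k$-block in a null set;
\item $E_k$ has measure at least $2^k$ between any two consecutive $k$-blocks, and
    between $0$ and the first $k$-block.
\end{enumerate}

To estimate the probability of failure we use the functions
\begin{equation*}
\Phi_k(x):=x\,(\log_2x+4M_k)-1,\qquad\text{and set}\qquad
H_0:=\EE\big[\Phi_0(x_1);\;x_1>1/M\big].
\end{equation*}

\begin{lema}
\label{lema:flow}
If $H_0\le1/40$, then the construction fails with probability at most $4H_0$.
\end{lema}

\begin{proof}
\emph{The law of the blocks.} Condition on no failure before step $k$. We claim that the
variables $G_i$ and $x(Q_i)$ seen at step $k$ are all independent, that the $G_i$ are
geometric on $\{1,2,\ldots\}$ with a common parameter $\rho_k$, and that the sizes have
a common law $P_k$. We put $\rho_k=0$ if almost surely there is no heavy $(k-1)$-block.

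The claim is clear for $k=0$. Assume it for $k$, with $0<\rho_k<1$. Given $G_i>2^k$, the
remaining free time $G_i-2^k$ is again geometric with parameter $\rho_k$. So, given that
step $k$ does not fail, the free times between consecutive $k$-blocks have this law and
are independent of the runs. The runs are i.i.d., and the number $N$ of terms in a run
satisfies
\begin{equation}
\label{eq:run}
\PP(N=n)\le\PP(G_1\le2^k)^{n-1}\le(2^k\rho_k)^{n-1}.
\end{equation}
Passing to the heavy $k$-blocks is an independent thinning. This proves the claim for
$k+1$, with $\rho_{k+1}$ equal to $\rho_k$ times the probability that a $k$-block is
heavy. The condition $\rho_k<1$ will follow inductively from the bounds below.

Define the measure $\nu_k:=2^k\rho_kP_k$, which is carried by $(1/M_k,\infty)$, and let
\begin{equation*}
H_k:=\int\Phi_k\,\mathrm d\nu_k,\qquad s_k:=\int(1+x)\,\nu_k(\mathrm dx).
\end{equation*}
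This agrees with the earlier definition of $H_0$. Step $k$ fails with probability at
most $2^k\rho_k\le s_k$, so it suffices to show that $\sum_ks_k\le4H_0$.

\emph{Properties of $\Phi_k$.} Since $4M_{k+1}=4M_k+\frac12$, we have
\begin{equation}
\label{eq:drift}
2\Phi_{k+1}(x/2)=\Phi_k(x)-x/2-1.
\end{equation}
Moreover, for $x>1/M_k$,
\begin{equation}
\label{eq:Phi_bounds}
1+x\le\Phi_k(x)\qquad\text{and}\qquad
4M_kx+(1+x)\log_2(1+x)\le3\Phi_k(x).
\end{equation}
Indeed, for $x\le1$ we have $\Phi_k(x)\ge4M_kx-2\ge2M_kx$ and
$(1+x)\log_2(1+x)\le2\le2M_kx$. For $x\ge1$ we have $\Phi_k(x)\ge x\log_2x+3M_kx$ and
$(1+x)\log_2(1+x)\le2x(1+\log_2x)$. In particular $s_k\le H_k$, and the right-hand side
of~\eqref{eq:drift} is nonnegative for $x>1/M_k$.

\emph{The recursion.} Write $\bar y:=\prod_{i=1}^n(1+y_i)-1$. We decompose according to
the length of a run. By~\eqref{eq:merge}, \eqref{eq:run} and~\eqref{eq:drift},
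\begin{equation*}
H_{k+1}\le\int\Big(\Phi_k(x)-\frac x2-1\Big)\nu_k(\mathrm dx)
    +\sum_{n\ge2}\int\Phi_k(\bar y)\,\nu_k^{\otimes n}(\mathrm dy_1,\ldots,\mathrm dy_n).
\end{equation*}
The first term is at most $H_k-s_k/2$. For the others we use the two inequalities
\begin{equation*}
\bar y\le\sum_iy_i\prod_{j\ne i}(1+y_j),\qquad
\bar y\log_2\bar y\le\prod_j(1+y_j)\sum_i\log_2(1+y_i).
\end{equation*}
Together with~\eqref{eq:Phi_bounds} they give
$\Phi_k(\bar y)\le3\sum_i\Phi_k(y_i)\prod_{j\neq i}(1+y_j)$. If $H_k\le1/40$, then also
$s_k\le1/40$, and
\begin{equation*}
H_{k+1}\le H_k-\frac{s_k}2+3H_k\sum_{n\ge2}n\,s_k^{n-1}\le H_k-\frac{s_k}4.
\end{equation*}
By induction $H_k\le1/40$ for all $k$, and summing over $k$ gives $\sum_ks_k\le4H_0$.
\end{proof}

\subsection{Removing the light blocks}
\label{sub:removal}

From now on we assume that the construction never fails, and our estimates are
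deterministic. For intervals $Q<Q'$ write $A_k(Q,Q'):=A_k(\max Q,\min Q')$. Fix an
integer $n_*\ge1$. For $k\ge-1$ and $B\in[1,2]$ define
\begin{equation}
\label{eq:Xi}
\Xi_k(B):=\sum_{r\ge0}\;\sum_{Q_1<\cdots<Q_r}\;\prod_{i=1}^r
    \frac B2\Big(\frac{2^kx(Q_i)}{A_k(Q_{i-1},Q_i)}\Big)^d.
\end{equation}
Here $Q_0=\{0\}$, the inner sum runs over all increasing chains of $k$-blocks that meet
$[0,n_*]$, and the term $r=0$ equals one. Let
\begin{equation*}
\beta_k:=3M_{k+1}^{-2}\le\frac13,\qquad
\varepsilon_k:=\sum_{n\ge1}(n+1)^{1+5d/4}\beta_k^n\le C_2M_{k+1}^{-2}.
\end{equation*}

\begin{lema}
\label{lema:removal}
If $B\ge1$ and $B':=B(1+\varepsilon_k)\le2$, then
$\Xi_k(B)\le(1+\varepsilon_k)\,\Xi_{k+1}(B')$.
\end{lema}

\begin{proof}
We first sum over the light blocks. Let $Q$ be a $k$-block or $\{0\}$. If $D$ is the
$n$-th $k$-block to the right of $Q$, then (B2) gives $A_k(Q,D)\ge2^kn^{3/4}$. Since
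$d\ge2$,
\begin{equation}
\label{eq:kato}
\sum_{D>Q,\ D\text{ light}}\frac B2\Big(\frac{2^kx(D)}{A_k(Q,D)}\Big)^d
    \le M_{k+1}^{-d}\sum_{n\ge1}n^{-3d/4}\le\beta_k.
\end{equation}
The same bound holds for the sum over light $D<Q$, with $A_k(D,Q)$ in the denominator.

Fix the heavy members of a chain in~\eqref{eq:Xi}. The sum over its light members
factorizes over the intervals between consecutive heavy members. By~\eqref{eq:kato}, the
light blocks after the last heavy member contribute a factor at most
$\sum_{n\ge0}\beta_k^n\le1+\varepsilon_k$.

Next let $Q<Q'$ be consecutive heavy members, where $Q=\{0\}$ is allowed. Suppose that the
chain visits the light blocks $D_1<\cdots<D_n$ between them, and put $D_0:=Q$ and
$D_{n+1}:=Q'$. By (B1), for each $j\ge k$ the part of $E_j$ between $Q$ and $Q'$ is
contained, up to a null set, in the $n+1$ intervals that separate consecutive $D_i$. So
by~\eqref{eq:doubling} there is $i\in\{0,\ldots,n\}$ with
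\begin{equation*}
A_k(D_i,D_{i+1})^{-d}\le(n+1)^{5d/4}A_k(Q,Q')^{-d}.
\end{equation*}
Use this bound for that one link. Pair each of $D_1,\ldots,D_i$ with the link on its left,
and each of $D_{i+1},\ldots,D_n$ with the link on its right. Summing over $D_i,\ldots,D_1$
and over $D_{i+1},\ldots,D_n$, in these orders, gives at most $\beta_k^n$
by~\eqref{eq:kato}. Summing over $i$ and $n$, we find that the light blocks multiply the
factor $A_k(Q,Q')^{-d}$ by at most $1+\varepsilon_k$. Therefore
\begin{equation*}
\Xi_k(B)\le(1+\varepsilon_k)\,\Xi',
\end{equation*}
where $\Xi'$ is the sum in~\eqref{eq:Xi} restricted to heavy $k$-blocks, with $B'$ in
place of $B$.

Now group the members of a chain in $\Xi'$ according to the $(k+1)$-block that contains
them. Consider one such $(k+1)$-block $\bar Q$, and let $\bar Q_-$ be the previous one met
by the chain, or $\{0\}$ if there is none. The first member $Q$ of the chain inside
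$\bar Q$ has a factor at most
\begin{equation*}
\frac{B'}2\Big(\frac{2^kx(Q)}{A_{k+1}(\bar Q_-,\bar Q)}\Big)^d.
\end{equation*}
Every later member $Q$ inside $\bar Q$ has a factor at most $x(Q)^d$, because $B'\le2$ and
$A_k\ge2^k$ between distinct $k$-blocks. Finally, let $\mathcal S$ range over the nonempty
subsets of the run that forms $\bar Q$. By~\eqref{eq:merge},
\begin{equation*}
\sum_{\mathcal S}\prod_{Q\in\mathcal S}x(Q)^d
    \le\Big(\sum_{\mathcal S}\prod_{Q\in\mathcal S}x(Q)\Big)^d=\big(2x(\bar Q)\big)^d.
\end{equation*}
Hence $\Xi'\le\Xi_{k+1}(B')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walks}]
Since $\sum_{k\ge0}M_k^{-2}\le9/M$, we can fix $M=M(d,\eta)$ so that
$\prod_{k\ge-1}(1+\varepsilon_k)\le1+\eta$. On the event $\{x_1>1/M\}$ the variable $w_1$
is bounded away from one, and so $\Phi_0(x_1)\le C(d,M)\,w_1^{1/d}\ln w_1$ there. For
$\eta'$ small we get $H_0\le\eta/40$. By Lemma~\ref{lema:flow}, with probability at least
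$1-\eta$ the construction never fails.

On this event let $\bQ$ be given by Lemma~\ref{lema:clocks}. By~\eqref{eq:sizes} we have
$C_1(w_n-1)=\frac12(x_n/2)^d$. Expanding the product and applying Lemma~\ref{lema:clocks},
\begin{equation*}
\bQ^{\otimes2}\Big[\prod_{n=1}^{n_*}\big(1+(w_n-1)\I\{\gamma_n=\gamma'_n\}\big)\Big]
    \le\Xi_{-1}(1).
\end{equation*}
By (B2), no $k$-block meets $[0,n_*]$ once $2^k>n_*$, and then $\Xi_k\equiv1$. Repeated use
of Lemma~\ref{lema:removal} gives $\Xi_{-1}(1)\le\prod_k(1+\varepsilon_k)\le1+\eta$. Letting
$n_*\to\infty$ yields~\eqref{eq:energy}.
\end{proof}

\begin{remark}
The proposition applies directly to oriented site percolation in $d+1$ dimensions, $d\ge2$,
when the sites of layer $n$ are open with probability $p_n$ and the $p_n$ are i.i.d. Taking
$w_n=1/p_n$ and using the second moment method, one gets percolation as soon as
$\EE[p_1^{-1/d}\ln(1/p_1)]$ is small enough.
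\end{remark}

\section{Contact Process on Synchronized Edges}
\label{sec:synchronized}

We write $\PP_\omega$ and $\EE_\omega$ for probability and expectation given the environment
$\omega$. The \emph{open time} of a time interval is the total length of its intersection
with the open periods.

\subsection{Proof of Theorem~\ref{teo:criterion}(i)}
\label{sub:extinction}

For a time interval $I=[s,t]$ let
\begin{equation*}
f(I):=\big(\EE_\omega\#\{y;\;(0,s)\rightsquigarrow(y,t)\}\big)^{1/d}.
\end{equation*}
Clearly $\PP_\omega(\xi_t\ne\emptyset)\le\min\{1,f([0,t])\}$.

\begin{lema}
\label{lema:first_moment}
There is a constant $K$ such that, with $\Lambda:=K\lambda$:
\begin{enumerate}[(i)]
\item $f(I\cup J)\le f(I)f(J)$ for adjacent intervals $I$ and $J$;
\item $f(I)=u(L)^{1/d}$ if $I$ is a closed period of length $L$;
\item $f(I)\le1+\Lambda T$ if $I$ has open time $T$.
\end{enumerate}
\end{lema}

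\begin{proof}
The restriction of an infection path to a subinterval is an infection path. So (i) follows
from independence and translation invariance. Item (ii) is the definition of $u$.

For (iii), ignore the processes $\cR_x$ and put $r:=\lambda T$. The expected number of
self-avoiding walks of $n$ steps that can be followed during $I$ is at most $(2dr)^n/n!$.
Summing over $n$ gives $f(I)\le e^{2r}$, which suffices for $r\le1$. The same bound shows
that distance $n\ge4ed\,r$ is reached with probability at most $2^{-n}$. This gives
$f(I)\le C(1+r)$, which suffices for $r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:criterion}(i)]
When time is measured by open time, the closed periods occur at the points of a Poisson
process of rate $a$. They carry independent marks distributed as $X$. Let $z_0:=e^8$. We show
that $\theta=0$ if $ah>(z_0+4)\Lambda$.

Suppose first that $a\E E[\ln X]>\Lambda$. Let $T_j$ be the length of the $j$-th open period
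and $X_j$ the mark of the $j$-th closed period. By Lemma~\ref{lema:first_moment}, the value of
$f$ on the first $n$ pairs of periods is at most $\prod_{j\le n}e^{\Lambda T_j}/X_j$. This
tends to zero by the law of large numbers, so $\theta=0$.

We may thus assume that $a\EE[\ln X]\le\Lambda$. Then $a\EE[X\ln X;X<z_0]\le z_0\Lambda$, and
there are $z_1<\infty$ and $\pi\in(0,1]$ with
\begin{equation*}
\pi a\,\EE[X\ln X;\;z_0\le X\le z_1]=4\Lambda.
\end{equation*}
Select each closed period whose mark lies in $[z_0,z_1]$ independently with probability $\pi$.
We regard this selection as part of the environment.

\emph{Attempts.} An attempt starts at a given moment. A selected closed period with mark $X$,
occurring after an open time $t$ from that moment, is a \emph{hit} if $X>1+\Lambda t$. The
attempt ends with the first hit, or after an open time $z_1/\Lambda$ if there is none. Let
$Y:=X/(1+\Lambda t)$ for the first hit, and $Y:=0$ if there is none. By
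Lemma~\ref{lema:first_moment}, $f$ is at most $1/Y$ on the attempt.

The number of hits is Poisson, with mean
\begin{equation*}
\frac{\pi a}\Lambda\,\EE[X-1;\;z_0\le X\le z_1]\le\frac4{\ln z_0}=\frac12.
\end{equation*}
So the probability of having no hit before a given time is at least $e^{-1/2}$, and
\begin{equation*}
\EE Y\ge e^{-1/2}\,\pi a\,
    \EE\Big[\int_0^{(X-1)/\Lambda}\frac{X\,\mathrm dt}{1+\Lambda t};\;z_0\le X\le z_1\Big]
    =4e^{-1/2}\ge2.
\end{equation*}

\emph{Trials.} Fix $n\ge2$. A trial consists of $n$ consecutive attempts, and we let $W$ be the
product of their variables $Y$. Successive attempts are i.i.d., so $\EE W\ge2^n$. Also
$W\le z_1^n$, and therefore
\begin{equation*}
2^n\le1+\int_1^{z_1^n}\PP(W\ge y)\,\mathrm dy
    \le1+n\ln z_1\cdot\sup_{y\ge1}\,y\,\PP(W\ge y).
\end{equation*}
Hence there is $y\ge1$ with $y\,\PP(W\ge y)\ge R_n:=2^{n-1}/(n\ln z_1)$.

\emph{Rounds.} A round consists of consecutive trials, up to and including the first one with
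$W\ge y$. The number $N$ of trials in a round has mean at most $y/R_n$, and each trial has open
time at most $nz_1/\Lambda$. We apply Lemma~\ref{lema:first_moment}(iii) to the first $N-1$
trials together, and the bound $1/W$ to the last one. For a round $I$ this gives
\begin{equation*}
\EE f(I)\le\EE\Big[\frac{1+(N-1)nz_1}{y}\Big]\le\frac{nz_1}{R_n},
\end{equation*}
which is less than $1/2$ if $n$ is large. Successive rounds are i.i.d. So the infection is alive
after $k$ rounds with probability at most $2^{-k}$, and $\theta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:criterion}(ii)}
\label{sub:survival}

Let $R\ge1$ be a constant to be chosen, and put $\epsilon:=R/\lambda$. We may assume that
$\eta<1$ and $\delta\epsilon\le\eta$.

We cut time into consecutive \emph{slots}. A slot begins with an open stretch, which lasts until
$\epsilon$ units of time have passed or the edges close, whichever comes first. If the edges
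close, the slot also includes the whole closed period that follows. Let $T_n$ and $L_n$ be the
lengths of the open and closed parts of slot $n$, with $L_n=0$ when there is no closed part. Since
open periods are exponential, the pairs $(T_n,L_n)$ are i.i.d.

For neighbors $x,y$, let $O_n(x,y)$ be the event that:
\begin{itemize}
\item the open part of slot $n$ contains a point of $\cI_{xy}$ and no point of $\cR_x\cup\cR_y$;
\item the closed part of slot $n$ contains fewer than $m$ points of $\cR_y$.
\end{itemize}
Its conditional probability given the environment is
\begin{equation*}
p_n:=(1-e^{-\lambda T_n})\,e^{-2\delta T_n}\,u(L_n).
\end{equation*}
If $\gamma$ is a walk and $O_n(\gamma_{n-1},\gamma_n)$ occurs for all $n\le n_*$, then $\gamma_{n_*}$
is infected at the end of slot $n_*$. Set $w_n:=e^{\delta\epsilon}/p_n\ge1$.

\begin{lema}
\label{lema:second_moment}
If a law $\bQ$ on walks satisfies~\eqref{eq:energy} for these weights, then
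\begin{equation*}
\PP_\omega(\xi_t\neq\emptyset\ \text{for all }t)\ge e^{-\delta\epsilon}/(1+\eta).
\end{equation*}
\end{lema}

\begin{proof}
The variable
\begin{equation*}
Z:=\int\prod_{n=1}^{n_*}\frac{\I_{O_n(\gamma_{n-1},\gamma_n)}}{p_n}\,\bQ(\mathrm d\gamma)
\end{equation*}
has $\EE_\omega Z=1$. Consider the $n$-th steps $(x,y)$ and $(x',y')$ of two walks. The sites
$x,x'$ have the same parity, and $y,y'$ have the opposite one. Hence the ratio
$\PP_\omega(O_n(x,y)\cap O_n(x',y'))/p_n^2$ equals $1$ if $x\ne x'$ and $y\ne y'$. It equals
$e^{\delta T_n}\le e^{\delta\epsilon}$ if $x=x'$ and $y\ne y'$, and it is at most $1/p_n$ if $y=y'$.
Different slots are independent under $\PP_\omega$, so
\begin{equation*}
\EE_\omega Z^2\le e^{\delta\epsilon}\,
    \bQ^{\otimes2}\Big[\prod_{n=1}^{n_*}w_n^{\I\{\gamma_n=\gamma'_n\}}\Big]
    \le e^{\delta\epsilon}(1+\eta).
\end{equation*}
Now use $\PP_\omega(Z>0)\ge1/\EE_\omega Z^2$ and let $n_*\to\infty$.
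\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:criterion}(ii)]
We check the hypothesis of Proposition~\ref{prop:walks}. If the first slot has no closed part, then
$w_1=e^{3\delta\epsilon}/(1-e^{-R})$, so that
\begin{equation*}
w_1^{1/d}\ln w_1\le C(\delta\epsilon+e^{-R}).
\end{equation*}
On the complementary event, $T_1$ has density at most $a$ on $(0,\epsilon)$, and $L_1$ is independent
of $T_1$ with law $\mu$. There we have $w_1^{1/d}\le C\,V(T_1)\,u(L_1)^{-1/d}$, where
$V(t):=\min\{1,\lambda t\}^{-1/d}$. Since $d\ge2$ and $\lambda\epsilon\ge1$,
\begin{equation*}
\int_0^\epsilon V(t)\big(1+\ln V(t)\big)\,\mathrm dt\le C\epsilon.
\end{equation*}
Also $\EE[X(1+\ln X)]\le e+2h$. Altogether,
\begin{equation*}
\EE[w_1^{1/d}\ln w_1]\le C\Big(e^{-R}+\frac{R\,(\delta+a+ah)}{\lambda}\Big).
\end{equation*}
Choose first $R$, and then $\lambda/(\delta+a+ah)$, large enough in terms of $d$ and $\eta$. The
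right-hand side is then at most $\eta'$, and $\delta\epsilon\le\eta$. Proposition~\ref{prop:walks}
and Lemma~\ref{lema:second_moment} give
\begin{equation*}
\theta\ge\frac{(1-\eta)\,e^{-\eta}}{1+\eta}\ge1-3\eta.
\end{equation*}
As $\eta$ is arbitrary, the result follows.
\end{proof}

\begin{remark}
\label{rem:closed}
Closed periods entered this proof only through the second requirement in $O_n(x,y)$. We used that
it keeps $y$ infected at the end of the closed period, that it has probability $u(L_n)$, and that it
is independent for distinct sites $y$ of equal parity. The proof applies to any family of events that
depend on the marks in the closed period and have these three properties.
\end{remark}

\section{Survival at Criticality}
\label{sec:criticality}

\subsection{Proof of Theorem~\ref{teo:delta}}

Write $h(\delta)$ for the quantity in~\eqref{eq:def_h}. It is nondecreasing in $\delta$.

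In case (i), $u(s)$ is of order $s^{m-1}e^{-\delta s}$ as $s\to\infty$. So $h(\delta)$ is finite if
and only if
\begin{equation*}
\int_1^\infty s^{1-(m-1)/d}\,e^{(\delta/d-b)s}\,\mathrm ds<\infty.
\end{equation*}
Since $(m-1)/d>2$, this holds exactly when $\delta\le db$. In case (ii) we have $X=e^{\delta S/d}$,
and by~\eqref{eq:S} the quantity $h(\delta)$ is finite exactly when $\delta\le d$.

In both cases $h(\delta)=\infty$ for $\delta>\delta_*$, so Theorem~\ref{teo:criterion}(i) gives
$\theta=0$ for every $\lambda$. If instead $\delta\le\delta_*$ and
$\lambda\ge C(\delta_*+a+ah(\delta_*))$, Theorem~\ref{teo:criterion}(ii) gives $\theta\ge1-\eta$.
\qed

\subsection{Proof of Theorem~\ref{teo:lambda}}

During a closed period the matched pairs now evolve as independent contact processes on two sites.
Let $\alpha=\alpha(\lambda)\in(0,1)$ be the solution of
\begin{equation*}
\lambda\alpha=(1-\alpha)(2-\alpha).
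\end{equation*}
It is strictly decreasing in $\lambda$.

\begin{lema}
\label{lema:pair}
Start the contact process on a pair of sites with only $y$ infected. At time $s$, it is alive with
probability at most $e^{-\alpha s}$, and $y$ is infected with probability at least
$\frac14e^{-\alpha s}$.
\end{lema}

\begin{proof}
The number of infected sites jumps from $1$ to $0$ at rate $1$, from $1$ to $2$ at rate $\lambda$, and
from $2$ to $1$ at rate $2$. The function $\psi$ given by $\psi(0)=0$, $\psi(1)=1$ and
$\psi(2)=2/(2-\alpha)\in(1,2)$ is an eigenfunction of this chain, with eigenvalue $-\alpha$. So the
probability of being alive at time $s$ lies in $[\frac12e^{-\alpha s},e^{-\alpha s}]$.

The partner of $y$ can only be infected after both sites have been infected at once, and from that
moment the two sites play symmetric roles. Thus $y$ is infected with at least half the probability of
being alive.
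\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lambda}]
Take $\kappa:=d/\alpha(\lambda_*)$.

\emph{Survival.} Let $\lambda=\lambda_*$. In the definition of $O_n(x,y)$, replace the second
requirement by the following: the process on the pair of $y$, started from $\{y\}$ at the beginning of
the closed part, has $y$ infected at its end. Distinct sites of equal parity belong to distinct pairs,
so Remark~\ref{rem:closed} applies, with $u(L)$ now the probability of this event. By
Lemma~\ref{lema:pair},
\begin{equation*}
X=u(\kappa S)^{-1/d}\le4^{1/d}e^{S}\le2e^S.
\end{equation*}
By~\eqref{eq:S}, $\EE[X\ln X]$ is then bounded by a constant that does not depend on $\lambda_*$. The
proof of Theorem~\ref{teo:criterion}(ii) gives $\theta\ge1-\eta$ when $\lambda_*$ is large. By
monotonicity the same holds for all $\lambda\ge\lambda_*$.

\emph{Extinction.} Let $\lambda<\lambda_*$, so that $\beta:=\alpha(\lambda)/\alpha(\lambda_*)>1$. Let
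$\kappa S_j$ be the length of the $j$-th closed period, and $t_j$ the open time that precedes it. In
each closed period, an infection path ends either where it began or at the partner site. Counting paths
as in Lemma~\ref{lema:first_moment}, we see that the infection reaches distance $n+j$ before the $j$-th
closed period with $\PP_\omega$-probability at most $2^j(2d\lambda t_j)^n/n!$. This is at most
$2^{j-n}$ for $n\ge4ed\lambda t_j$. So the expected number of infected sites at the start of that period
is at most $C(j+\lambda t_j)^d$. By Lemma~\ref{lema:pair} and a union bound,
\begin{equation*}
\PP_\omega(\xi_t\ne\emptyset\ \text{for all }t)
    \le C\,\inf_{j\ge1}\Big(\frac{j+\lambda t_j}{e^{\beta S_j}}\Big)^d.
\end{equation*}
Almost surely $t_j/j\to1$. Since $\EE[e^{\beta S}]=\infty$, the Borel--Cantelli lemma gives
$\limsup_je^{\beta S_j}/j=\infty$ almost surely. The infimum is therefore zero, and $\theta=0$.
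\end{proof}

\end{document}
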